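\documentclass[11pt]{revtex4}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\def\ii{\mathrm i}
\def\eps{\varepsilon}

\begin{document}

\title{Non-degeneracy of the fundamental vortex and its bifurcation from a spectral edge in two-dimensional periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the charge-one vortex of the focusing cubic nonlinear Schr\"odinger equation in the plane is non-degenerate and has Morse index nine. It follows that analytic vortex families bifurcate from every simple band edge in the Gross--Pitaevskii equation with an even periodic potential, and from the band edge in the discrete nonlinear Schr\"odinger equation. We also prove that families of odd dipoles with lobes of definite sign never bifurcate from the bottom of the spectrum.
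\end{abstract}

\maketitle

\section{Introduction}

Condensates in optical lattices and light beams in photonic crystals are modelled by the Gross--Pitaevskii (GP) equation with a periodic potential or, for deep wells, by the discrete nonlinear Schr\"odinger (DNLS) equation. Near an edge of the Bloch spectrum, small localized states of both models have envelopes governed by the nonlinear Schr\"odinger (NLS) equation. For single-hump envelopes this is justified in \cite{IW,BP,JW}. States with several humps behave differently: in one dimension, exponential asymptotics show that they turn back before the edge \cite{AHY}.

For vortices, Wang and Yang \cite{WY} found numerically only families that turn back. Dohnal and Pelinovsky \cite{DP} then computed a charge-one family whose turning point approaches the edge as the computational domain grows. They explained it by the theorem of \cite{DPS,DU}, according to which a reversible and \emph{non-degenerate} envelope gives rise to a solution of the GP equation. Non-degeneracy of the vortex is stated in \cite{DP} without proof, and we know of no proof elsewhere. Ref.~\cite{DP} also notes that no corresponding approximation theorem was available for DNLS vortices, and asks whether some dipole or quadrupole family can bifurcate from the edge.

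The positive vortex profile is known to be unique \cite{Miz}, and radial perturbations are accessible by Pohozaev-type methods \cite{SW,LSZ}. The difficulty lies in the other angular modes. Several of them have negative directions, and an accidental zero eigenvalue must be excluded in each. For the defocusing Ginzburg--Landau vortices this problem is studied in \cite{GL}.

We prove non-degeneracy in all angular modes, without computer assistance. The main tool is a second-order equation, with a comparison principle, for the ratio of a Pohozaev function to the density. We then prove the existence of the vortex families of \cite{DP} near the edge in both models, and we answer the question on dipoles in the negative for odd families with lobes of definite sign.

Section \ref{s:models} describes the models. Section \ref{s:nondeg} establishes non-degeneracy. Section \ref{s:vortex} constructs the vortex families, Section \ref{s:dipole} treats dipoles and real quadrupoles, and Section \ref{s:concl} lists what remains open.

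\section{Models}\label{s:models}

We write both models as
\begin{equation}\label{model}
H\varphi-|\varphi|^2\varphi=\omega\varphi .
\end{equation}
In the GP equation, $H=-\Delta+V$ on $\RR^2$, where $V$ is real, bounded, and even and $2\pi$-periodic in each of $x_1,x_2$. In the DNLS equation, $H=-\Delta_{\rm disc}$ is the negative five-point Laplacian on $\ZZ^2$, and Lebesgue norms refer to counting measure.

We call the upper edge $\omega_0$ of a spectral gap \emph{simple} if it is attained by one band at one quasi-momentum, with a definite Hessian. The bottom of the spectrum is always simple \cite{KS}. By symmetry, the Bloch function $\varphi_0$ at a simple edge is real and periodic or antiperiodic in each variable. With $k$ measured from the extremum, the band is
\[
\omega_0+\lambda(k),\qquad \lambda(k)=\alpha_1k_1^2+\alpha_2k_2^2+O(|k|^3),\qquad \alpha_1,\alpha_2>0 .
\]
We normalize the mean of $\varphi_0^2$ to one and denote the mean of $\varphi_0^4$ by $\beta$. For the DNLS equation, $\omega_0=0$ and $\varphi_0=\alpha_1=\alpha_2=\beta=1$.

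The ansatz $\varphi\approx\eps\varphi_0(x)\Psi(\eps x)$, $\omega=\omega_0-\eps^2$, leads to
\begin{equation}\label{env}
(1-\alpha_1\partial_1^2-\alpha_2\partial_2^2)\Psi=\beta|\Psi|^2\Psi .
\end{equation}
We take $\Psi(X)=\beta^{-1/2}\psi(X_1/\sqrt{\alpha_1},X_2/\sqrt{\alpha_2})$, where $\psi=\rho(r)e^{\ii\theta}$ is the fundamental vortex:
\begin{equation}\label{ode}
\rho_{rr}+r^{-1}\rho_r-r^{-2}\rho-\rho+\rho^3=0,\qquad \rho>0,\qquad \rho(0)=\rho(\infty)=0 .
\end{equation}
Problem \eqref{ode} has exactly one solution \cite{IaW,Miz}. It satisfies $\rho=Ar(1+r^2/8+O(r^4))$ as $r\to0$, with $A>0$. As $r\to\infty$, $\rho\sim Cr^{-1/2}e^{-r}$ and $\rho_r/\rho\to-1$.

Among functions $w=f(r)e^{\ii\theta}$, the quotients
\begin{equation}\label{quot}
\|w\|_{H^1}^2/\|w\|_4^2\qquad\text{and}\qquad \|\nabla w\|_2^2\,\|w\|_2^2/\|w\|_4^4
\end{equation}
have nonnegative minimizing profiles, by compactness of the radial embedding into $L^4$. After scaling, these solve \eqref{ode}. Hence $\psi$ minimizes both quotients.

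\section{Non-degeneracy of the fundamental vortex}\label{s:nondeg}

The linearization at $\psi$ is the real-linear operator $\mathcal Lw=-\Delta w+w-2|\psi|^2w-\psi^2\bar w$.

\begin{theorem}\label{t:nondeg}
The kernel of $\mathcal L$ in $H^2(\RR^2;\mathbb C)$ is the real span of $\ii\psi$, $\partial_1\psi$, $\partial_2\psi$. The operator has exactly nine negative eigenvalues, counted with real multiplicity.
\end{theorem}

In this section, primes and integrals refer to $t=\log r\in\RR$. Put
\[
z=r^2,\qquad n=\rho^2,\qquad P=zn,\qquad p=\rho'/\rho .
\]
Then \eqref{ode} becomes
\begin{equation}\label{sys}
z'=2z,\qquad n'=2pn,\qquad P'=2(1+p)P,\qquad p'=1+z-P-p^2 .
\end{equation}
We also set
\[
g=p^2-1-z+\tfrac12P,\qquad h=g+\tfrac23p+\tfrac29,\qquad y=p-\tfrac13 .
\]
From \eqref{sys} we obtain $p'=-g-P/2$ and
\begin{equation}\label{hy}
h'=\tfrac23\left(\tfrac{16}9-z\right)-2yh,\qquad y'=y^2+2y-z-2h .
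\end{equation}
The product $J=r^{-2/3}nh$ is a generalized Pohozaev function in the sense of \cite{SW}.

\subsection{Bounds on the profile}

\begin{lemma}\label{l:h}
We have $h\ge1/2$ everywhere.
\end{lemma}

\begin{proof}
By \eqref{hy}, $J'=\frac23r^{-2/3}n(\frac{16}9-z)$. Since $J$ vanishes at both ends, $J>0$, and so $h>0$. Also $h\to8/9$ as $z\to0$, and l'H\^opital's rule for $J/(r^{-2/3}n)$ gives $h\to\infty$ as $z\to\infty$.

Eliminating $y$ from \eqref{hy} gives $S[h]=0$, where
\[
S[h]=8z^2hh_{zz}-4z^2h_z^2+\tfrac49\left(z-\tfrac{16}9\right)^2+\tfrac{128}{27}h-4zh^2-8h^3 .
\]
For $\zeta=\sqrt h$,
\begin{equation}\label{mono}
\zeta^{-3}S[\zeta^2]=16z^2\zeta_{zz}+\tfrac49\left(z-\tfrac{16}9\right)^2\zeta^{-3}+\tfrac{128}{27}\zeta^{-1}-4z\zeta-8\zeta^3 .
\end{equation}
The undifferentiated part is strictly decreasing in $\zeta>0$. We compare $h$ with
\[
c=\tfrac12+\tau^2,\qquad \tau=\frac{z-3}{z+5}\in\left(-\tfrac35,1\right).
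\]
Here $z=(3+5\tau)/(1-\tau)$, $c_z=\tau(1-\tau)^2/4$ and $c_{zz}=(1-\tau)^3(1-3\tau)/32$. Thus
\begin{align*}
S[c]={}&\tfrac18(3+5\tau)^2(1-\tau)(1-3\tau-4\tau^3)+\frac{4(11+61\tau)^2}{729(1-\tau)^2}\\
&+\tfrac{64}{27}(1+2\tau^2)-\frac{(3+5\tau)(1+2\tau^2)^2}{1-\tau}-(1+2\tau^2)^3 ,
\end{align*}
which expands to
\begin{align*}
5832(1-\tau)^2S[c]={}&929-2200\tau+\tau^2(44633+29268\tau-19737\tau^2+87480\tau^3)\\
&+\tau^6(37179-37908\tau+26244\tau^2).
\end{align*}
The last bracket has negative discriminant. On $[-\frac35,0]$ the cubic bracket is increasing and exceeds $1000$ at the left endpoint. On $[0,1]$ it exceeds $2000$, and $929-2200\tau+2000\tau^2$ has negative discriminant. Hence $S[c]>0$.

Since $c(0)=43/50<8/9$ and $c<3/2$, the function $\sqrt c-\sqrt h$ is negative near both ends. At a positive maximum, \eqref{mono} would give $S[c]<0$. Therefore $h\ge c\ge1/2$.
\end{proof}

Define
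\[
W=\int n,\quad M=\int P,\quad I=\int zP,\quad Z=\int nP,\quad Y=\int P^2,\quad U=\int nP^2,\quad D=\int nPp^2 .
\]

\begin{lemma}\label{l:int}
We have $3D=U-Y$, \ $19U+5Y>144Z$, \ and \ $Y\le512/9$.
\end{lemma}

\begin{proof}
Integrating the derivatives of $n$, $P$, $nP$ gives $\int np=0$, $\int Pp=-M$, $\int nPp=-Z/2$. The identities on the left below follow from \eqref{sys}, and their integrals are shown on the right:
\begin{align*}
(ng)'&=P(n-2), & Z&=2M,\\
(np)'&=n(1+z-P+p^2), & \textstyle\int np^2&=M-W,\\
\left[P\left((p-1)^2-z+\tfrac12P\right)\right]'&=P(4P-6z), & 2Y&=3I,\\
[P(1+p)]'&=P\left[(1+p)^2+2(1+p)+z-P\right], & \textstyle\int P(1+p)^2&=Y/3,\\
(nPp)'&=nP(3p^2+2p+1+z-P), & 3D&=U-Y .
\end{align*}
Since $h=p^2+\frac23p-\frac79-z+\frac12P$, Lemma \ref{l:h} yields
\[
\tfrac12Z\le\int nPh=\tfrac56U-\tfrac43Y-\tfrac{10}9Z,\qquad \tfrac12W\le\int nh=M-\tfrac{16}9W .
\]
Thus $U\ge\frac85Y+\frac{29}{15}Z$ and $W\le\frac{18}{41}M<\frac49M$. Next,
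\[
0\le\int n\left(p-\tfrac54+\tfrac59z\right)^2=\tfrac9{16}W+\tfrac{25}{81}I-\tfrac32M .
\]
This gives $I>\frac{81}{20}M$, that is, $Y>\frac{243}{80}Z$. Consequently
\[
19U+5Y\ge\tfrac{177}5Y+\tfrac{551}{15}Z>(107.5+36.7)Z>144Z .
\]

The second quotient in \eqref{quot}, divided by $2\pi$, equals $M/2$ at $\rho$ and $4$ at the profile $re^{-r^2/2}$. Hence $M\le8$. Sz.-Nagy's inequality \cite{Nagy} on the line reads
\begin{equation}\label{nagy}
\int f^4\le3^{-1/2}\Big(\int f^2\Big)^{3/2}\Big(\int f'^2\Big)^{1/2}.
\end{equation}
For $f=\sqrt P$ we have $\int f'^2=Y/3$, so $Y\le M^3/9\le512/9$.
\end{proof}

The next lemma is needed only for the angular mode that contains the translations.

\begin{lemma}\label{l:G}
The function $p$ has exactly one zero $t_0$, and $\kappa:=-p'(t_0)>5/2$. With $s=1/\kappa$,
\[
\Gamma:=\kappa+p'-(\kappa+2)p^2-2(1+s)p<0\qquad\text{for all }t\ne t_0 .
\]
\end{lemma}

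\begin{proof}
By Lemma \ref{l:h},
\begin{equation}\label{gb}
-p'>g\ge\tfrac5{18}-\tfrac23p .
\end{equation}
So $p'<0$ at every zero of $p$. Since $p>1$ near $-\infty$ and $p\to-\infty$ at $+\infty$, there is exactly one zero. Differentiating \eqref{sys} and eliminating $z$ gives
\begin{equation}\label{ppp}
p''=2(1-p)p'-2(1-p^2)-2pP .
\end{equation}
Let $\gamma=p'+\frac52(1-p)$. At a zero of $\gamma$ with $0\le p\le1$ we have $P=(1-p)(\frac72+p)+z$, and then
\[
\gamma'=(1-p)\left[\tfrac54-2(1+p)^2\right]-2pz<0 .
\]
A maximal interval on which $0\le p<1$ begins at a point with $p=1$ and $\gamma=p'\le0$. It follows that
\begin{equation}\label{pb}
-p'>\tfrac52(1-p)\qquad\text{whenever }0\le p<1 .
\end{equation}
In particular $\kappa>5/2$, so $s<2/5$ and $2s(1+s)<28/25$.

We have $\Gamma(t_0)=0$. From \eqref{ppp} and $P=-2p'-2g$,
\[
(e^{2st}\Gamma)'=2e^{2st}pB,\qquad B=-(\kappa+1)p'+2g-2sp-2s(1+s).
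\]
For $t>t_0$ we have $p<0$, and \eqref{gb} gives $B>\frac5{18}(\kappa+3)-\frac{28}{25}>0$. Hence $\Gamma<0$ there.

Suppose that $\Gamma\ge0$ at some $t<t_0$. Then $p<1$ at this point, because for $p\ge1$ \eqref{gb} gives $\Gamma<\frac23p-2p^2-2p<0$. By \eqref{pb},
\[
\kappa(1-p^2)\ge-p'+2p^2+2p>\tfrac52-\tfrac12p+2p^2>\tfrac32(1+p).
\]
So $\kappa(1-p)>3/2$. Using \eqref{gb} and \eqref{pb} again,
\[
B>\tfrac{15}4+\tfrac59-\tfrac43-\tfrac45-\tfrac{28}{25}>0 .
\]
Thus $e^{2st}\Gamma$ has positive derivative at every $t<t_0$ where it is nonnegative. This contradicts $\Gamma(t_0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:nondeg}}

For $j\ge1$, the perturbations $a(r)e^{\ii(1+j)\theta}+\overline{b(r)}e^{\ii(1-j)\theta}$ form an invariant subspace of $\mathcal L$. The real and imaginary parts of $(a,b)$ give two copies of the real quadratic form
\[
q_j(a,b)=\int\Big[a'^2+b'^2+\big((j+1)^2+z\big)a^2+\big((j-1)^2+z\big)b^2-2P(a^2+ab+b^2)\Big].
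\]
These forms increase with $j\ge1$. Writing $a+b=\rho u$ and $a-b=\rho v$, we get
\begin{equation}\label{uv}
2q_j=\int n\left[u'^2+v'^2+j^2(u^2+v^2)+4juv-2Pu^2\right].
\end{equation}
This holds for pairs with compact support in $t$, which are dense, and it extends to all pairs of finite energy when $j\ge2$. The remaining perturbations $\rho(u+\ii v)e^{\ii\theta}$, with $u,v$ real and radial, make up the mode $j=0$. Its form is $Q(u)+\int nv'^2$, where $Q(u)=\int n(u'^2-2Pu^2)$.

\medskip\noindent\emph{Mode $j=0$.} The form in $v$ is nonnegative, and its kernel corresponds to $\ii\psi$. Since $Q(1)<0$ and $\psi$ minimizes the first quotient in \eqref{quot}, $Q$ has index one.

That $Q$ has no kernel is a statement of the type proved in \cite{SW,LSZ}; we include a short proof. A kernel element is a bounded solution of $(nu')'=-2nPu$. Put $\Theta=2(p+\frac13)u'+Pu$. Then
\[
\Theta'=-2y\Theta-2hu',\qquad u''=2(y+1)u'-2\Theta,\qquad (\Theta u'/z)'=-2(\Theta^2+hu'^2)/z .
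\]
Both $u'$ and $\Theta$ are $O(r^4)$ at the origin and decay exponentially as $r\to\infty$. Integration gives $u'=\Theta=0$, so $u=0$. Hence $Q$ is positive definite on a subspace of codimension one.

\medskip\noindent\emph{Modes $j\ge5$.} By \eqref{nagy} and the weighted arithmetic--geometric mean inequality,
\[
\Big(\int f^4\Big)^{1/2}\le\frac{\sqrt3}{4k^{3/2}}\int(f'^2+k^2f^2),\qquad k>0 .
\]
The Cauchy--Schwarz inequality and $Y\le512/9$ now give
\[
\int Pa^2\le\frac29\int(a'^2+36a^2),\qquad \int Pb^2\le\frac1{\sqrt6}\int(b'^2+16b^2).
\]
Since $2(a^2+ab+b^2)\le\frac92a^2+\frac{12}5b^2$ and $\frac{12}5<\sqrt6$, we obtain $q_j\ge q_5\ge\int z(a^2+b^2)$. These modes are strictly positive.

\medskip\noindent\emph{Modes $j=2,3,4$.} Take $f=r\rho^2$. Then $f^2=nP$ and $\int f'^2=\int nP(1+2p)^2=4D-Z$. By Lemma \ref{l:int},
\[
q_4(f,3f)=10(4D-Z+Y)+106Z-26U=\tfrac23(144Z-5Y-19U)<0 .
\]
So each of $q_1,\dots,q_4$ has a negative direction. For $j\ge2$, \eqref{uv} can be written as
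\[
2q_j=Q(u)+\int n\left[v'^2+(jv+2u)^2+(j^2-4)u^2\right],
\]
so $q_j$ is positive definite on a subspace of codimension one. Therefore $q_2,q_3,q_4$ have index one and no kernel.

\medskip\noindent\emph{Mode $j=1$.} The kernel equations are
\[
(nu')'=n(u+2v-2Pu),\qquad (nv')'=n(v+2u).
\]
The solutions for which $(a,b)$ is regular at the origin form a two-dimensional space. It is spanned by the translation mode $w_0=(p/r,-1/r)$ and a solution $w_*=(u,v)$ with $b(0)=0$ and $u,v=r+O(r^3)$. We show that $w_*$ does not belong to the kernel.

Put $\xi=u+pv$ and $\chi=v'+v$. The Wronskian $n(w_*'\cdot w_0-w_*\cdot w_0')$ is constant and tends to zero as $t\to-\infty$. Hence $pu'-(p'-p)u=\chi$. Together with the equation for $v$, this gives
\begin{equation}\label{xichi}
\chi'=(1-2p)\chi+2\xi,\qquad p\xi'=(p'-p)\xi+(1+p^2)\chi .
\end{equation}
Near $-\infty$ we have $\xi,\chi=2r+O(r^3)$. While $\xi>0$, the function $n\chi/r$ increases. At a first zero of $\xi$ before $t_0$, \eqref{xichi} would give $\xi'>0$, which is impossible. So $\chi>0$ on $(-\infty,t_0]$ and $\xi>0$ on $(-\infty,t_0)$.

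At $t_0$, \eqref{xichi} gives $\xi=s\chi>0$. Therefore
\[
\Lambda=\frac{\xi-(p+s)\chi}{p}
\]
is smooth on $\RR$. For $t\ne t_0$, \eqref{xichi} becomes
\begin{equation}\label{Lam}
\chi'=(1+2s)\chi+2p\Lambda,\qquad \left(r^{1+2s}n\Lambda\right)'=s\,r^{1+2s}n\,\frac{\Gamma}{p^2}\,\chi .
\end{equation}
Near $-\infty$, $\Lambda=-2sr+O(r^3)<0$. By Lemma \ref{l:G}, $r^{1+2s}n\Lambda$ is negative and decreasing for as long as $\chi>0$. For $t>t_0$ we then have $p\Lambda>0$, so $\chi$ increases and stays positive. Thus $-\Lambda\ge Cr^{-1-2s}/n$ for large $t$, with $C>0$, and $\rho p\Lambda$ grows exponentially in $r$.

For a kernel element, $a$, $b$ and their $r$-derivatives are bounded, so $\rho p\Lambda$ would grow at most polynomially. Hence the kernel of $q_1$ is spanned by $w_0$.

It remains to find the index of $q_1$. Since $\chi>0$, \eqref{xichi} gives $\xi'<0$ at any zero of $\xi$ beyond $t_0$. So $\xi$ has at most one zero $t_1$, and it is simple. The matrix $\Phi$ with columns $w_0,w_*$ has determinant $\xi/r$. Let $w$ be a smooth, compactly supported pair in the variables $(u,v)$, with $w(t_1)$ parallel to $w_0(t_1)$ if $t_1$ exists. Then $\Phi^{-1}w$ is smooth. Because the Wronskian of $w_0$ and $w_*$ vanishes, integration by parts in \eqref{uv} gives Jacobi's identity
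\[
2q_1=\int n\,|\Phi(\Phi^{-1}w)'|^2\ge0 .
\]
At most one linear condition was imposed on $w$, so $q_1$ has index one.

Adding up the modes, the kernel has dimension $1+2=3$ and the index is $1+2\cdot4=9$. \qed

\section{Vortex families that reach the spectral edge}\label{s:vortex}

Place the origin at any point of $(\pi\ZZ)^2$ in the GP case, or of $(\frac12\ZZ)^2$ in the DNLS case. The reflections $\sigma_i:x_i\mapsto-x_i$ commute with $H$, and $\varphi_0\circ\sigma_i=\nu_i\varphi_0$ with $\nu_i=\pm1$. We call $\varphi$ \emph{reversible} if
\[
\bar\varphi\circ\sigma_1=-\nu_1\varphi,\qquad \bar\varphi\circ\sigma_2=\nu_2\varphi .
\]
For envelopes we use the same definition with $\nu_1=\nu_2=1$, so that $\Psi$ is reversible. Set $\|\varphi\|_\eps=\|\varphi\|_2+\eps^{-1}\|\varphi\|_\infty$.

\begin{theorem}\label{t:vortex}
Let $\omega_0$ be a simple edge in either model. There are $\eps_0,\delta_0,C>0$ such that, for $0<\eps<\eps_0$, equation \eqref{model} with $\omega=\omega_0-\eps^2$ has exactly one reversible solution $\varphi_\eps$ within $\|\cdot\|_\eps$-distance $\delta_0$ of $\eps\varphi_0\Psi(\eps\,\cdot)$. It satisfies
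\[
\|\varphi_\eps-\eps\varphi_0\Psi(\eps\,\cdot)\|_\eps\le C\eps|\log\eps|^{1/2},
\]
and it depends real-analytically on $\omega\in(\omega_0-\eps_0^2,\omega_0)$.
\end{theorem}

In particular, the family has no fold near the edge, and its power $\|\varphi_\eps\|_2^2$ tends to $\sqrt{\alpha_1\alpha_2}\,\beta^{-1}\|\psi\|_2^2$. At the bottom of the spectrum, where $\varphi_0>0$, the uniform estimate shows that its phase winds once around the origin at distance $1/\eps$.

For sufficiently smooth $V$, existence in the GP case also follows from Theorem \ref{t:nondeg} and \cite{DU}. The argument below covers both models and gives the dependence on $\omega$. It uses a resolvent approximation of the kind developed in \cite{BS}.

\begin{proof}
Let $N(\varphi)=|\varphi|^2\varphi$, $R=(H-\omega_0+\eps^2)^{-1}$ and $\ell=|\log\eps|^{1/2}$. We solve $F(\varphi):=\varphi-RN(\varphi)=0$ in the real Banach space $\mathcal Y$ of reversible functions with norm $\|\cdot\|_\eps$. On bounded sets of $\mathcal Y$, the map $N$ and its first two derivatives are $O(\eps^2)$ as maps into $L^2$.

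Fix a small $\delta>0$. For $|k|<\delta$, let $e^{\ii k\cdot x}\varphi_k(x)$ be the Bloch functions of the band, with mean square one. Since the eigenvalue is simple, they can be chosen with $\|\varphi_k-\varphi_0\|_\infty\le C|k|$. On the lattice, $\varphi_k=1$. Define
\[
Tc=\frac1{2\pi}\int_{|k|<\delta}c(k)e^{\ii k\cdot x}\varphi_k(x)\,dk ,
\]
and define $T_0$ in the same way with $\varphi_0$ in place of $\varphi_k$. Both maps are $L^2$-isometries and are bounded from $L^1$ to $L^\infty$. Also $T-T_0=T_1|k|$, where $T_1$ is bounded from $L^2$ to $L^2$ and from $L^1$ to $L^\infty$.

Let $m=(\lambda(k)+\eps^2)^{-1}$ and $m_0=(\alpha_1k_1^2+\alpha_2k_2^2+\eps^2)^{-1}$. Then
\[
K:=R-T_0m_0T_0^*=R(1-TT^*)+T_1|k|mT^*+T_0m|k|T_1^*+T_0(m-m_0)T_0^* .
\]
The first term is uniformly bounded from $L^2$ into the domain of $H$, hence into $L^2\cap L^\infty$. The other terms have multipliers bounded by $C|k|/(|k|^2+\eps^2)$. This function has supremum $O(\eps^{-1})$ and $L^2$ norm $O(\ell)$. Therefore
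\begin{equation}\label{K}
\|Kf\|_\eps\le C\eps^{-1}\ell\,\|f\|_2 .
\end{equation}

Let $\Pi$ be the Fourier projection onto frequencies of modulus less than $\delta/\eps$. Put
\[
Ef=\eps\varphi_0\,(\Pi f)(\eps\,\cdot),\qquad G=(1-\alpha_1\partial_1^2-\alpha_2\partial_2^2)^{-1}.
\]
Then $T_0m_0T_0^*=\eps^{-2}EGE^*$. The map $E$ has norm one on $L^2$, and $\|Ef\|_\eps\le C\|f\|_{H^2}$. The operators $R$, $G$, $E$, $E^*$ preserve reversibility.

A product of four functions of the form $(\Pi f)(\eps\,\cdot)$, or their conjugates, has frequencies below $4\delta$. For small $\delta$, its integral against $\varphi_0^4$ therefore involves only the mean $\beta$. On the lattice, its sum equals its integral by Poisson summation. In both cases we have the exact identity
\begin{equation}\label{exact}
E^*N(Ef)=\eps^2\beta\,\Pi N(\Pi f).
\end{equation}
Equation \eqref{env} says that $\Psi=\beta GN(\Psi)$, and $\Psi$ is a Schwartz function. Hence \eqref{K} and \eqref{exact} give
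\[
\|E\Psi-\eps\varphi_0\Psi(\eps\,\cdot)\|_\eps+\|F(E\Psi)\|_\eps=O(\eps\ell),\qquad F'(E\Psi)=1-E\mathcal A+O(\eps\ell),
\]
where $\mathcal A=\eps^{-2}GE^*N'(E\Psi)$ is uniformly bounded from $\mathcal Y$ to $H^2$. Differentiating \eqref{exact}, we find that
\[
1-\mathcal AE=1-\beta GN'(\Psi)+O(\eps^2)\qquad\text{as operators on }H^2 .
\]

The limiting operator is a compact perturbation of the identity. By Theorem \ref{t:nondeg}, its kernel is spanned by $\ii\Psi,\partial_1\Psi,\partial_2\Psi$. Reversible envelopes are odd under $X\mapsto-X$, while $\partial_i\Psi$ is even, and $\ii\Psi$ is not reversible. So $1-\mathcal AE$ is uniformly invertible on reversible envelopes. The formula
\[
(1-E\mathcal A)^{-1}=1+E(1-\mathcal AE)^{-1}\mathcal A
\]
shows that $F'(E\Psi)$ is uniformly invertible on $\mathcal Y$. Since $F''$ is uniformly bounded on bounded sets, the contraction principle gives existence, uniqueness in a ball of fixed radius, and the error estimate.

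Finally, $F$ is real-analytic in $(\varphi,\omega)$ for $\omega$ in the gap, and $F'(\varphi_\eps)$ is invertible. The implicit function theorem gives a local analytic curve through each $\varphi_\eps$. By uniqueness, this curve coincides with the family.
\end{proof}

\section{Dipole and quadrupole families that do not bifurcate from the edge}\label{s:dipole}

Here $\omega_0=\inf\sigma(H)$, and in the DNLS case the origin is a lattice site. A \emph{dipole} is a nonzero solution that is odd in $x_2$; for it we set $\Omega=\{x_2>0\}$. A \emph{real quadrupole} is a nonzero real solution that is odd in both variables; for it we set $\Omega=\{x_1,x_2>0\}$.

\begin{theorem}\label{t:dipole}
In either model, let $\mathcal C\subset(-\infty,\omega_0)\times(L^2\cap L^\infty)$ be a connected set of dipoles, or of real quadrupoles. Suppose that one member of $\mathcal C$ is positive in $\Omega$. Then $\inf_{\mathcal C}\|\varphi\|_\infty>0$. For DNLS dipoles, moreover, $\sup_{\mathcal C}\omega<0$.
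\end{theorem}

The hypothesis holds for every odd real DNLS family that starts, as $\omega\to-\infty$, from finitely many excited sites in $\Omega$ with positive amplitudes. This follows from the maximum principle on the unexcited sites. The dipole family of \cite{DP} is one example.

The proof combines the reflections of \cite{GNN} with the preservation of nodal properties along continua, as in \cite{HK}.

\begin{proof}
Subscripts on $H$ indicate Dirichlet realizations.

\emph{Positivity persists.} The number $\omega$ is an eigenvalue of $H_\Omega-|\varphi|^2$ below the essential spectrum. The lowest eigenvalue is simple, and the first two min--max values depend continuously on $\varphi\in L^\infty$. So the subset of $\mathcal C$ on which $\omega$ is the lowest eigenvalue is open, closed and nonempty. Hence every $\varphi$ in $\mathcal C$ equals $u=|\varphi|>0$ in $\Omega$, up to a constant phase.

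\emph{A sign invariant.} Let $L$ be a positive multiple of $\pi$ (GP) or an integer $L\ge2$ (DNLS). Put
\[
\Sigma=\Omega\cap\{x_2<L\},\qquad u^L(x)=u(x_1,2L-x_2),\qquad w=u^L-u .
\]
Reflection in the line $x_2=L$ commutes with $H$, so
\[
(H-\omega-c)w=0\quad\text{in }\Sigma,\qquad c=u^2+uu^L+(u^L)^2\le3\|\varphi\|_\infty^2 .
\]
Moreover, $w>0$ on the side $x_2=0$ of $\Sigma$ and $w=0$ on the rest of the boundary.

The quantity $\mu=\inf\sigma(H_\Sigma-c)-\omega$ is continuous on $\mathcal C$. Suppose $\mu=0$. Since $c$ decays and $\omega<\omega_0$, there is then a positive ground state $\eta$. Green's formula gives $\int_{x_2=0}w\,\partial_2\eta=0$, or $\sum w(x_1,0)\eta(x_1,1)=0$ on the lattice. Both are impossible, the first by Hopf's lemma. So $\mu$ has one sign on $\mathcal C$.

If $\mu>0$, the maximum principle gives $w\ge0$ in $\Sigma$. But for one fixed solution and one fixed point of $\Omega$, we have $w<0$ when $L$ is large, because $u$ decays. For such an $L$ we conclude that $\mu<0$ on all of $\mathcal C$. Thus
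\[
3\|\varphi\|_\infty^2>\inf\sigma(H_\Sigma)-\omega_0\qquad\text{on }\mathcal C .
\]
The right-hand side is positive: write test functions as $\varphi_0f$ and apply the Poincar\'e inequality across the strip.

\emph{DNLS dipoles.} The equation and positivity give $u^2\le4+|\omega|$. Suppose that $\omega\to0$ along a sequence in $\mathcal C$. Translating the maxima to a bounded region and passing to a limit, we obtain a bounded, nonzero, nonnegative solution of $-\Delta_{\rm disc}u=u^3$. It is defined either on $\ZZ^2$, or on $\Omega$ with zero boundary values. The first case is impossible, since nonnegative superharmonic functions on $\ZZ^2$ are constant.

The second case is excluded by a standard test function argument; see \cite{CHZ} for Liouville theorems of this kind. For $d\ge1$ let $\zeta=(1+|x|^2/d^2)^{-2}$. In $\Omega$ we have $|\Delta_{\rm disc}(x_2\zeta)|\le Cd^{-2}x_2\zeta$ and $\sum x_2\zeta\le Cd^3$. Summation by parts and H\"older's inequality give, for any $d_0\ge0$,
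\[
\sum x_2u^3\zeta\le Cd^{-2}\sum x_2u\zeta\le Cd^{-2}\sum_{|x|\le d_0}x_2u+C\Big(\sum_{|x|>d_0}x_2u^3\zeta\Big)^{1/3}.
\]
Taking $d_0=0$ and $d\to\infty$ shows that $\sum x_2u^3<\infty$. Letting $d\to\infty$ and then $d_0\to\infty$ shows that $u=0$, a contradiction.
\end{proof}

\section{Conclusion}\label{s:concl}

We have proved that the fundamental vortex of the cubic NLS equation is non-degenerate, with negative directions exactly in the angular modes $j=0,\dots,4$. The charge-one families observed in \cite{DP} therefore exist up to the spectral edge, in both the GP and the DNLS equation, with no spectral hypothesis on the vortex. In contrast, odd dipoles and real quadrupoles with lobes of definite sign cannot be continued to zero amplitude at the edge.

Two questions remain open. Our estimates are specific to charge one, so non-degeneracy for higher charges is not settled. Theorem \ref{t:dipole} does not cover the complex four-site vortex of \cite{DP}, and we do not know whether a family with that form as $\omega\to-\infty$ can bifurcate from the edge.

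\end{document}
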